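\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Canonical rings and flips with one non-log-canonical point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14B05, 14C20.}
\keywords{canonical ring, flip, non-vanishing, abundance, rational singularity}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sa}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\begin{document}

\begin{abstract}
The minimal model theory of $\Q$-factorial log surfaces does not need the log canonical condition. We prove that this is special to dimension two. In every higher dimension, one non-log-canonical point on a $\Q$-factorial pair can destroy non-vanishing, abundance, finite generation, and the existence of flips. The last two already fail without a boundary, for a variety with a single rational singular point. We also prove that the section ring of any line bundle on a smooth projective variety is the canonical ring of a $\Q$-Gorenstein projective variety with one singular point.
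\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a $\Q$-factorial projective surface and let $\Delta$ be a boundary $\Q$-divisor on $X$. Extending work of Fujita \cite{fujita}, Fujino \cite{fujino} established the minimal model program, non-vanishing, abundance, and finite generation for $(X,\Delta)$ with no further condition on the singularities. In particular, his theory covers all surfaces with rational singularities. It is natural to ask whether the log canonical condition can be dropped in higher dimensions too.

The most favourable case is that of finitely many non-log-canonical points, which is automatic for log surfaces. In that case the cone and contraction theorem holds in every dimension (\cite[Theorem 1.1]{fujino2}). We show that the main theorems of \cite{fujino} nevertheless fail in dimension at least three. They fail even when there is only one bad point and it is arbitrarily close to being log canonical, in the following sense.

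\begin{defn}
Let $X$ be a normal variety and let $\Delta$ be a boundary $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier. Let $c>0$. We say that $(X,\Delta)$ has {\em excess} $c$ at a point $o$ if there is a projective birational morphism $f\colon Y\to X$, an isomorphism outside $o$, such that $E=f^{-1}(o)$ is a prime divisor, $(Y,E+f_*^{-1}\Delta)$ is plt, and
$$
f^*(K_X+\Delta)=K_Y+f_*^{-1}\Delta+(1+c)E.
$$
In particular, $(X,\Delta)$ is klt outside $o$.
\end{defn}

\begin{thm}[Flips and finite generation]\label{A}
Let $n\geq 3$ and $\varepsilon>0$. There is a $\Q$-factorial projective $n$-fold $X$ with the following properties.
\begin{itemize}
\item[(1)] $X$ has exactly one singular point $o$. It is a rational singularity, and $(X,0)$ has excess less than $\varepsilon$ at $o$.
\item[(2)] Some $K_X$-negative extremal ray defines a small contraction whose flip does not exist.
\item[(3)] $K_X$ is big, and the canonical ring $\bigoplus_{m\geq0}H^0(X,\cO_X(mK_X))$ is not finitely generated.
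\end{itemize}
\end{thm}

For a $\Q$-divisor $D$ on a normal projective variety $V$, we write $R(V,D)=\bigoplus_{m\geq 0}H^0(V,\cO_V(\lfloor mD\rfloor))$. The next two theorems explain the failure. One non-log-canonical point allows an adjoint divisor in dimension $n$ to imitate an arbitrary divisor in dimension $n-1$.

\begin{thm}[Universality of canonical rings]\label{B}
Let $L$ be a Cartier divisor on a smooth projective variety $V$ of dimension $d\geq1$. There is a normal projective variety $X$ of dimension $d+1$, with exactly one singular point and with $12K_X$ Cartier, and there is a surjection of graded rings
$$
R(X,K_X)\to R(V,L)
$$
which is an isomorphism if $L$ is not big. Moreover, $\kappa_\sigma(X,K_X)\geq\kappa_\sigma(V,L)$.
\end{thm}

Replacing $V$ with $V\times\PP^1$, we see that every ring $R(V,L)$ is the canonical ring of a variety with one singular point. The variety in Theorem \ref{B} is usually not $\Q$-factorial. With a boundary, we obtain a $\Q$-factorial version.

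\begin{thm}[Universality for $\Q$-factorial pairs]\label{C}
Let $V$ be the blow-up of $\PP^d$ along a disjoint union of smooth subvarieties of codimension at least two. Let $L$ be a Cartier divisor on $V$ which is not big, and let $\varepsilon>0$. There are a rational projective variety $X$ of dimension $d+1$ and an effective $\Q$-divisor $\Delta$ with $\lfloor\Delta\rfloor=0$ such that
\begin{itemize}
\item[(1)] $X$ is smooth outside one cyclic quotient singularity $o$, and $(X,\Delta)$ has excess less than $\varepsilon$ at $o$;
\item[(2)] $R(X,a(K_X+\Delta))\simeq R(V,bL)$ for some positive integers $a$ and $b$;
\item[(3)] $\kappa_\sigma(X,K_X+\Delta)\geq\kappa_\sigma(V,L)$.
\end{itemize}
\end{thm}

\begin{cor}[Non-vanishing and abundance]\label{D}
For every $n\geq 3$ and $\varepsilon>0$, each of the following occurs for some $n$-dimensional $\Q$-factorial projective pair satisfying Theorem \ref{C} (1).
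\begin{itemize}
\item[(a)] $K_X+\Delta$ is pseudo-effective, but is not numerically equivalent to an effective $\Q$-divisor.
\item[(b)] $0=\kappa(X,K_X+\Delta)<\kappa_\sigma(X,K_X+\Delta)$.
\end{itemize}
\end{cor}

We now compare these results with earlier work.

\begin{sa}[Positive results]
For klt pairs, flips exist and log canonical rings are finitely generated \cite{bchm}. Abundance for log canonical pairs is proved in the recent preprint \cite{oai}, which we do not use. Hashizume \cite{hashizume} runs the minimal model program for non-log-canonical pairs under hypotheses which keep it away from the non-log-canonical locus. The flipping curve in Theorem \ref{A} meets that locus in a single point. For recent work on surfaces, see \cite{em}.
\end{sa}

\begin{sa}[Earlier examples]
Singular varieties whose canonical rings are not finitely generated go back to Wilson \cite{wilson}. For surfaces, see Sakai \cite{sakai} and Moriyama \cite{moriyama}; by \cite{fujino}, such surfaces are never $\Q$-factorial. Gongyo \cite{gongyo} gave related examples of nef divisors on threefolds which are not semi-ample. Non-Noetherian symbolic algebras in dimension three were found by Roberts \cite{roberts} and Cutkosky \cite{cutkosky}. In Theorem \ref{A}, such an algebra is the canonical algebra of a $K_X$-negative extremal contraction, and the only singularity of $X$ is isolated, rational, and $\Q$-factorial.
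\end{sa}

\begin{sa}[Sources of the method]
We use the cones of Demazure and Watanabe \cite{demazure, watanabe} and the plane linear systems of Zariski and Nagata \cite{zariski, nagata}. The valuation with weights $(1,9)$ along a plane cubic is of the kind studied in \cite{dhkrs}. Transferring a divisor to a projective bundle is a familiar device from Cutkosky's examples.
\end{sa}

\begin{sa}[What is not proved]
Our results mark a limit of the minimal model theory, and they do not advance the open conjectures on log canonical pairs. The divisors in Corollary \ref{D} are not claimed to be nef. We do not decide whether (a) or (b) can occur with $\Delta=0$ on a $\Q$-factorial variety with isolated singularities.
\end{sa}

Section \ref{s2} describes the cones that we need. Section \ref{s3} proves Theorem \ref{B}, Section \ref{s4} proves Theorem \ref{C} and Corollary \ref{D}, and Section \ref{s5} proves Theorem \ref{A}. The ground field is $\C$.

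\section{Preliminaries}\label{s2}

Our terminology follows \cite{km}.

\begin{sa}[Numerical dimension]
Let $D$ be a $\Q$-Cartier $\Q$-divisor on a normal projective variety. Then $\kappa_\sigma(D)$ is the largest integer $k\geq0$ such that
$$
\limsup_{m\to\infty}\frac{h^0(\lfloor mD\rfloor+B)}{m^k}>0
$$
for some divisor $B$, and it is $-\infty$ if there is no such $k$. We may take $B$ to be any effective Weil divisor, since such a divisor is contained in an ample Cartier divisor. The number $\kappa_\sigma(D)$ is unchanged by positive multiples, and it is non-negative exactly when $D$ is pseudo-effective. If $D$ is nef and $D\not\equiv0$, then $\kappa_\sigma(D)\geq1$. See \cite[Chapter V]{nakayama}.
\end{sa}

\begin{sa}[Cones]\label{cones}
Let $V$ be a smooth projective variety of dimension $d\geq 1$. Let $\sum Z_i$ be a reduced simple normal crossing divisor with every $Z_i$ smooth. Consider
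$$
M=N+\sum_i\frac{a_i}{r_i}Z_i,\qquad \Gamma=\sum_i\Big(1-\frac1{r_i}\Big)Z_i.
$$
Here $N$ is an integral divisor, the integers $r_i\geq 2$ are pairwise coprime, and $\gcd(a_i,r_i)=1$. Let $T$ be a variable. The varieties
$$
P^{\pm}=\Spec_V\bigoplus_{\pm j\geq0}\cO_V(\lfloor jM\rfloor)T^j
$$
glue to a normal variety $P$, with a $\C^*$-action and a projection $\pi\colon P\to V$. It is finite over a $\PP^1$-bundle on $V$, and hence projective. Let $E\subset P^+$ and $E_\infty\subset P^-$ be the two fixed sections.

Near a point of $V$, choose \'etale coordinates $z_1,\dots,z_d$ which include equations of the $Z_i$ through that point. Put $r_i=1$ and $a_i=0$ for the remaining coordinates. Let $u$ be a local generator of $\cO_V(N)T$. In the coordinates $(z,u)$, the variety $P$ is toric, with primitive rays
$$
F_i=(r_ie_i,a_i),\qquad E=(0,1),\qquad E_\infty=(0,-1)
$$
and maximal cones $\langle F_1,\dots,F_d,E\rangle$ and $\langle F_1,\dots,F_d,E_\infty\rangle$. We use the same letter for a ray and its divisor. Thus $\pi^*Z_i=r_iF_i$, the variety $P$ has quotient singularities, and $(P,E)$ is plt. By coprimality, the maximal minors of the matrix with rows $F_1,\dots,F_d$ have no common factor. Hence $P\setminus(E\cup E_\infty)$ is smooth.

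Fix a rational $d$-form $\omega$ on $V$ with divisor $K_V$, and put $\Omega=(dT/T)\wedge\omega$. For $h\in\C(V)^*$ and integers $j$ and $m$, the toric description gives
\begin{equation}\label{div}
\begin{split}
\dv_P(hT^{-j}\Omega^m)={}&\pi^*\big(\dv h+m(K_V+\Gamma)-jM\big)\\
&-(m+j)E+(j-m)E_\infty .
\end{split}
\end{equation}

Assume that $M$ is ample. Then there is a morphism $f\colon P\to\overline U$ onto a normal projective variety which contracts $E$ to a point $o$ and is an isomorphism elsewhere (see \cite{demazure}). The image of $P^+$ is the affine cone
$$
U=\Spec\bigoplus_{j\geq0}H^0(V,\cO_V(\lfloor jM\rfloor))T^j,
$$
which is smooth outside $o$. Elements of the $j$-th summand are called {\em homogeneous functions of weight $j$}.
\end{sa}

The following lemma is standard (cf.~\cite{watanabe}).

\begin{lem}\label{vertex}
Assume that $M$ is ample.
\begin{itemize}
\item[(1)] Suppose that $m_0$ and $m_0c$ are positive integers and that $m_0(K_V+\Gamma-cM)$ is a principal integral divisor. Then there is a rational $m_0$-canonical form $\tau$ with
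$$
\dv_P\tau=m_0\big((c-1)E_\infty-(1+c)E\big).
$$
Hence $m_0K_U\sim0$, and $U$ has excess $c$ at $o$.
\item[(2)] Suppose that $V=\PP^d$ and that $\deg\lfloor jM\rfloor\geq0$ for every $j\geq0$. Then $o$ is a rational singularity, and it is analytically $\Q$-factorial.
\end{itemize}
\end{lem}

\begin{proof}
For (1), apply \eqref{div} with $m=m_0$ and $j=m_0c$.

In (2), we have
$$
H^p(P^+,\cO_{P^+})=\bigoplus_{j\geq0}H^p(\PP^d,\cO(\lfloor jM\rfloor))=0
$$
for $p>0$. As $P^+$ has rational singularities, so does $U$. By the exponential sequence, the stalk at $o$ of the analytic sheaf $R^1f_*\cO^*$ embeds into $H^2(E,\mathbb Z)=\mathbb Z$. A Cartier multiple of $E$ has non-zero class in this group. Let $D$ be a germ of a Weil divisor at $o$. Its strict transform $D'$ is $\Q$-Cartier. So $aD'+bE$ is principal near $E$ for some integers $a>0$ and $b$. Then $aD$ is principal.
\end{proof}

\section{Universality of canonical rings}\label{s3}

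We use two fractional components. The first removes the unwanted pluricanonical forms, and the second makes the vertex $\Q$-Gorenstein.

\begin{proof}[Proof of Theorem \ref{B}]
Put $N=K_V-L$.

\setcounter{step}{0}
\begin{step}[Construction]
Take a sufficiently ample Cartier divisor $A$ on $V$ and general members
$$
Z_1\in|2(A-N)|,\qquad Z_2\in|3(A-2L)|.
$$
Apply \ref{cones} to $M=N+\frac12Z_1+\frac13Z_2$. It is ample because $M\sim_\Q2(A-L)$. We have $\Gamma=\frac12Z_1+\frac23Z_2$ and
$$
12(K_V+\Gamma)-18M=12K_V-18N-3Z_1+2Z_2\sim12(K_V-N-L)=0.
$$
By Lemma \ref{vertex}, $12K_U$ is Cartier and $U$ is not log canonical at $o$. Let $X\to\overline U$ be a projective $\C^*$-equivariant resolution of the singularities along $E_\infty$ which is an isomorphism over $U$. Then $o$ is the only singular point of $X$, and $12K_X$ is Cartier.
\end{step}

\begin{step}[Necessary conditions]
The space $H^0(X,\cO_X(mK_X))$ consists of the $m$-canonical forms which are regular on $X\setminus\{o\}$. It is spanned by eigenvectors for $\C^*$. Let $\sigma=hT^{-j}\Omega^m$ be one of them, and put
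$$
B=\dv h+mK_V-jN.
$$
By \eqref{div}, we have $j\geq m$ and
$$
B\geq\frac{j-m}2Z_1+\frac{j-2m}3Z_2.
$$

We improve the bound along a component $Z$ of $Z_2$. Let $z$ be a local equation of $Z$ at a general point. Let $w$ be the divisorial valuation given by $z=0$ in the chart $V\times\C^*$ with fibre coordinate $u$. The function $z^{-1}u^3$ is regular on $P^+$ over this open set, and $w(z^{-1}u^3)=-1$. So the centre of $w$ on $P$ lies in $E_\infty$, and its centre on $X$ lies in the smooth locus. Therefore $\sigma$ has non-negative order along $w$. This order is the coefficient of $Z$ in $B$. We conclude that
$$
B\geq\frac{j-m}2Z_1.
$$
Since $B\sim mL-(j-m)N$ and $N+\frac12Z_1\sim_\Q A$, the divisor $mL-(j-m)A$ is $\Q$-linearly equivalent to an effective $\Q$-divisor. If $j>m$, this forces $L$ to be big. If $j=m$, then $B=\dv h+mL\geq0$, that is, $h\in H^0(V,\cO_V(mL))$.
\end{step}

\begin{step}[Conclusion]
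Let $\lambda$ be an equation of $L$ on an open set $V'\subset V$, and put $\eta=\lambda^{-1}T^{-1}\Omega$. By \eqref{div}, its divisor over $V'$ is $\frac13\pi^*Z_2-2E$. Thus $\eta$ is a section of the canonical sheaf of $\pi^{-1}(V')\setminus E$. This variety has rational singularities, so $\eta$ is regular on every resolution of it. For $h\in H^0(V,\cO_V(mL))$, the form
$$
hT^{-m}\Omega^m=(h\lambda^m)\eta^m
$$
is therefore regular on $X\setminus\{o\}$.

Hence the eigenvectors with $j=m$ form a subring of $R(X,K_X)$ isomorphic to $R(V,L)$. Those with $j>m$ span a complementary ideal, which is zero unless $L$ is big.

Finally, let $B_0$ be an effective divisor on $V$. If $h\in H^0(V,\cO_V(mL+B_0))$, the same formula bounds the poles of $hT^{-m}\Omega^m$ on $X$ by a divisor independent of $m$ and $h$. This gives $\kappa_\sigma(X,K_X)\geq\kappa_\sigma(V,L)$.
\end{step}
The proof is complete.
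\end{proof}

\section{Non-vanishing and abundance}\label{s4}

\begin{proof}[Proof of Theorem \ref{C}]
Let $S=\coprod S_i\subset\PP^d$ be the centre of the blow-up, let $c_i$ be the codimension of $S_i$, and let $e_i\subset V$ be the exceptional divisor over $S_i$. Write $L\sim lH-\sum m_ie_i$, where $H$ is the hyperplane class.

\setcounter{step}{0}
\begin{step}[Choice of constants]
Fix a rational number $t$ with $0<2t<\min\{\varepsilon,1\}$. Fix a rational number $\delta>0$ with $|\delta m_i|<t$ for every $i$. For a large integer $k$, put $A=kH-\sum e_i$. Then
$$
\delta L-K_V+tA\sim_\Q(\delta l+d+1+tk)H-\sum\mu_ie_i,
$$
where $\mu_i=c_i-1+t+\delta m_i$ satisfies $c_i-1<\mu_i<c_i$. We take $k$ so large that this class and $A$ are ample and that $|\delta l/k|<t$. Choose
$$
\Theta\sim_\Q\delta L-K_V+tA,
$$
where $\Theta$ is $1/p$ times a general very ample divisor and $p\geq2$.
\end{step}

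\begin{step}[Construction]
Let $Y_0\to\PP^d$ be the $\PP^1$-bundle with disjoint sections $E$ and $E_\infty$ whose normal bundles are $\cO(-k)$ and $\cO(k)$. Let $Y\to Y_0$ be the blow-up of the copy of $S$ in $E_\infty$. Let $f\colon Y\to X$ be the contraction of $E$. Thus $X$ is a blow-up of $\PP(1,\dots,1,k)$ along a smooth centre away from the vertex $o$. It is projective, rational, and $\Q$-factorial.

Let $W\to Y$ be the blow-up of the strict transform of $Y_0\times_{\PP^d}S$, with exceptional divisors $T_i$. We may perform these two blow-ups in the opposite order. Then $W$ is the blow-up of the $\PP^1$-bundle $Y_0\times_{\PP^d}V$ along the copy of $\sum e_i$ in its section $E_\infty$, and $T_i$ is the strict transform of the inverse image of $e_i$.

Contracting the $T_i$ over $V$ completes an elementary transformation. We obtain a $\PP^1$-bundle $\pi'\colon Y'\to V$ with disjoint sections $E'$ and $E'_\infty$ such that
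$$
E'|_{E'}\sim-A,\qquad E'_\infty\sim E'+\pi'^*A.
$$
Put $\Delta'=(1-t)E'_\infty+\pi'^*\Theta$. Let $\Delta_W$, $\Delta_Y$, and $\Delta$ be its strict transforms on $W$, $Y$, and $X$.
\end{step}

\begin{step}[Singularities]
The pull-back of $K_Y+E+\Delta_Y$ to $W$ is
$$
K_W+E+\Delta_W+\sum(\mu_i-c_i+1)T_i.
$$
The boundary here has simple normal crossing support, and every coefficient except that of $E$ is less than one. So $(Y,E+\Delta_Y)$ is plt. We have
$$
(K_Y+E+\Delta_Y)|_E\sim_\Q(\delta l+tk)H,\qquad E|_E\sim-kH.
$$
Hence $(X,\Delta)$ has excess $t+\delta l/k\in(0,\varepsilon)$ at $o$. This proves (1).
\end{step}

\begin{step}[Sections]
From $K_{Y'}+E'+E'_\infty\sim\pi'^*K_V$, we get
$$
K_{Y'}+\Delta'\sim_\Q\pi'^*(\delta L)-(1+t)E'.
$$
The varieties $X$ and $Y'\setminus E'$ are isomorphic in codimension one. Indeed, the prime divisors on either of them are those of $W$ other than $E$ and the $T_i$. Moreover, $Y'\setminus E'=\Spec_V\bigoplus_{i\geq0}\cO_V(-iA)$. For all multiples $m$ of a suitable positive integer, we therefore have
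$$
H^0(X,\cO_X(m(K_X+\Delta)))\simeq\bigoplus_{i\geq0}H^0(V,\cO_V(m\delta L-iA)),
$$
compatibly with multiplication. Since $L$ is not big, only $i=0$ contributes. This proves (2). The same computation after adding the transform of $\pi'^*B_0$, for an effective divisor $B_0$ on $V$, proves (3).
\end{step}
The proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
We use two classical divisors on blow-ups of $\PP^2$ at very general points. By Nagata's theorem \cite{nagata}, the divisor $4H-\sum_{i=1}^{16}e_i$ is nef and has $\kappa=-\infty$. The divisor $3H-\sum_{i=1}^{9}e_i$ is represented by a smooth elliptic curve whose normal bundle has degree zero and is not torsion. So it is nef and has $\kappa=0$. Both divisors have $\kappa_\sigma\geq1$.

For $n=3$, apply Theorem \ref{C} to these divisors. Numerical and $\Q$-linear equivalence agree on $X$, because $X$ has a smooth rational resolution. So we obtain (a) and (b).

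For $n\geq4$, let $\Lambda$ be the centre of a linear projection $\PP^{n-1}\dashrightarrow\PP^2$. Lift the chosen points to $\PP^{n-1}\setminus\Lambda$, and let $V$ be the blow-up of $\Lambda$ and of the lifted points. Put $L=l(H-e_\Lambda)-\sum e_i$, with $l=4$ or $l=3$ respectively. Sections of $mL+b(H-e_\Lambda)$ are exactly the forms of degree $ml+b$ on $\PP^2$ with multiplicity at least $m$ at the chosen points. Thus $\kappa(L)$ is as before and $\kappa_\sigma(L)\geq1$. Theorem \ref{C} applies again.
\end{proof}

\section{Flips and finite generation}\label{s5}

In this section $d=n-1\geq2$ and $V=\PP^d$, with coordinates $x_0,\dots,x_d$. We first choose a valuation on $V$.

\begin{sa}\label{data}
Let $C$ be a smooth cubic $q(x_0,x_1,x_2)=0$ in the plane $x_3=\dots=x_d=0$. Choose $w\in C$ such that $\cO_C(3w)\otimes\cO_C(-1)$ is not torsion. We may assume that $x_0(w)\neq0$, that $x_1(w)=0$, and that $x_1=0$ meets $C$ transversally. Put
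$$
Z_2=(q+x_3^3+\dots+x_d^3=0),\qquad Z_i=(x_i=0)\quad(1\leq i\leq d,\ i\neq2).
$$
Then $\sum Z_i$ has simple normal crossings, and $C=Z_2\cap\dots\cap Z_d$. Let $v$ be the monomial valuation at $w$ which gives local equations of $Z_1,\dots,Z_d$ the weights
$$
(s_1,\dots,s_d)=(1,9,3,\dots,3).
$$
\end{sa}

\begin{lem}\label{cubic}
\begin{itemize}
\item[(1)] Every non-zero effective divisor $D$ on $\PP^d$ satisfies $v(D)\leq3\deg D$. The inequality is strict if $C\not\subset\Supp D$.
\item[(2)] For every $\rho<3$, there is a non-zero effective divisor $D$ with $C\not\subset\Supp D$ and $v(D)\geq\rho\deg D$.
\end{itemize}
\end{lem}

\begin{proof}
If $C\not\subset\Supp D$, then $v(D)\leq\ord_w(D|_C)\leq3\deg D$. The last inequality is strict by the choice of $w$.

Work in the chart $x_0=1$. Since $x_3^3+\dots+x_d^3$ has weight $9$, the valuation $v$ is also monomial in $x_1,q,x_3,\dots,x_d$, with the same weights. Write an equation of an arbitrary $D$ as $\sum_\gamma h_\gamma(x_0,x_1,x_2)x^\gamma$, where $x^\gamma$ runs over the monomials in $x_3,\dots,x_d$. Then
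$$
v(D)=\min_\gamma\big(v(h_\gamma)+3|\gamma|\big).
$$
A non-zero $h_\gamma$ is a power of $q$ times a form which does not vanish identically on $C$. Hence $v(h_\gamma)\leq3\deg h_\gamma$. This proves (1).

For (2), we may assume that $d=2$ and that $\rho$ is positive and rational. Take the weighted blow-up of $\PP^2$ defined by $v$. Its exceptional curve $e$ has $e^2=-1/9$. The strict transform of $C$ has class $3H-9e$ and self-intersection zero, so it is nef. As the Picard number is two, $H-\rho e$ is ample. The image of a general member of a large divisible multiple of $H-\rho e$ is the required divisor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We construct the contraction on a quasi-projective variety first, and then globalize it.

\setcounter{step}{0}
\begin{step}[The singular point]
Choose distinct primes $r_1,\dots,r_d>3$ with
$$
\alpha:=\sum_i\frac{s_i}{r_i}<1,
$$
and put $r=r_1\cdots r_d$. The integers $s_ir/r_i$ have no common factor. So there are integers $a_i$ with
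\begin{equation}\label{unimod}
\sum_i\frac{s_ia_i}{r_i}=\frac1r.
\end{equation}
Necessarily $\gcd(a_i,r_i)=1$. Let $H=(x_0=0)$. We apply \ref{cones} to
$$
M=kH+\sum_i\frac{a_i}{r_i}Z_i,
$$
where $k$ is a large integer. Put $\mu=\deg M$. Since $\sum\deg Z_i=d+2$ and $\deg Z_i\leq s_i$, we have
$$
\deg(K_V+\Gamma)=1-\sum_i\frac{\deg Z_i}{r_i}>0.
$$
Put
$$
c=\frac{\deg(K_V+\Gamma)}{\mu},\qquad\beta=1-\alpha-\frac cr.
$$
We take $k$ so large that $\mu\geq2$, $c<\varepsilon$, $\beta>0$, and $\deg\lfloor jM\rfloor\geq0$ for all $j\geq0$. By Lemma \ref{vertex}, the vertex $o\in U$ is an analytically $\Q$-factorial rational singularity of excess $c$. Fix an even $m_0$ and a form $\tau$ as in that lemma.
\end{step}

\begin{step}[The curve]
In the toric chart over $w$, consider the lattice vector $G=(s_1,\dots,s_d,0)$. By \eqref{unimod},
\begin{equation}\label{G}
G=\sum_i\frac{s_i}{r_i}F_i+\frac1rE_\infty,
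\end{equation}
and $F_1,\dots,F_d,G$ form a basis of the lattice. The star subdivision at $G$ defines a weighted blow-up of $\overline U$ at the point of $E_\infty$ over $w$. Remove the strict transform of $E_\infty$, and call the result $X^\circ$. We write $G$ also for the part of the exceptional divisor lying in $X^\circ$. Then
$$
X^\circ=U\sqcup G,\qquad G\simeq\mathbb A^d.
$$
The variety $X^\circ$ is smooth outside $o$ and carries a $\C^*$-action. The divisors $F_i$ cut out the coordinate hyperplanes of $G$.

Let $\ell\subset X^\circ$ be the closure of the ruling of $U$ over $w$. It corresponds to the cone $\langle F_1,\dots,F_d\rangle$. It is a complete curve through $o$, and it meets $G$ transversally at the origin.

By \eqref{G}, the discrepancy of $G$ over $P$ is $\alpha+1/r-1$. Hence
$$
\ord_G\tau=m_0\Big(\frac{c-1}r+\alpha+\frac1r-1\Big)=-m_0\beta.
$$
Therefore
\begin{equation}\label{K}
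\dv_{X^\circ}\tau=-m_0\beta G,\qquad K_{X^\circ}\cdot\ell=-\beta<0.
\end{equation}

Let $g=hT^i$ be a non-zero homogeneous function on $U$ whose weight $i$ is divisible by $r$. Then $D_g=\dv h+iM$ is an effective integral divisor of degree $i\mu$, and every such divisor arises in this way. By \eqref{div} and \eqref{G},
\begin{equation}\label{ordG}
\dv_Pg=\pi^*D_g+i(E-E_\infty),\qquad\ord_Gg=v(D_g)-\frac ir.
\end{equation}
\end{step}

\begin{step}[The contraction]
Let $\varphi\colon X^\circ\to\mathbb A^N$ be given by a basis of the space of homogeneous functions $g$ of weight $9r$ with $v(D_g)\geq9$. These functions are regular on $X^\circ$ by \eqref{ordG}, and they vanish on $\ell$.

The divisors $D_g$ include all hypersurfaces of degree $9r\mu$ with multiplicity at least $9$ at $w$, and these embed $\PP^d\setminus\{w\}$. So $\varphi$ is quasi-finite and nowhere zero on $U\setminus\ell$. The divisors $D_g$ also include $(9/s_i)Z_i$ plus a multiple of $H$, for each $i$. The corresponding function restricts on $G$ to a non-zero constant times a positive power of the $i$-th coordinate. Hence $\varphi^{-1}(0)=\ell$ as a set, and $\varphi$ is quasi-finite on $X^\circ\setminus\ell$.

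Take a normal projective compactification of $X^\circ$ on which $\varphi$ extends to a morphism to $\PP^N$, and pass to the Stein factorization. Its fibres are connected. So $\ell$ is a whole fibre, and so is each point of $X^\circ\setminus\ell$. Let $z$ be the image of $\ell$. By Zariski's main theorem, a punctured neighbourhood of $z$ is smooth. Resolve the singularities other than $z$, leaving the smooth locus unchanged.

We obtain a normal projective variety $Z$ which is smooth outside $z$, an open set $Z^\circ\subset Z$, and a proper birational morphism $X^\circ\to Z^\circ$. This morphism contracts $\ell$ to $z$ and is an isomorphism elsewhere.
\end{step}

\begin{step}[A strict lower bound]\label{lower}
Let $\nu$ be the divisorial valuation defined by the lattice vector $E+F_2+\dots+F_d$. Its centre on $P$ is the curve $C\subset E$. It extends to holomorphic germs at $o$, on which $\nu\geq\ord_E$. For $g$ as in \eqref{ordG}, we have $\nu(g)\geq i$, with equality exactly when $C\not\subset\Supp D_g$. Put
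$$
\lambda=\frac{\beta}{3\mu-1/r}.
$$
We claim that, for $m>0$ and a non-zero holomorphic function $g$ near $\ell$,
\begin{equation}\label{strict}
\ord_Gg\geq m\beta\quad\Longrightarrow\quad\nu(g)>m\lambda.
\end{equation}

First let $g$ be homogeneous of weight $i$. Replacing $(g,m)$ with $(g^r,rm)$, we may assume that $r$ divides $i$. By \eqref{ordG}, $i>0$. Lemma \ref{cubic} gives
$$
m\beta\leq v(D_g)-\frac ir\leq\Big(3\mu-\frac1r\Big)i.
$$
So $\nu(g)\geq i\geq m\lambda$. The first of these two inequalities is strict if $C\subset\Supp D_g$, and the second is strict otherwise.

Now let $g$ be arbitrary. We may assume that it is defined on a neighbourhood of $\ell$ which is invariant under the circle $S^1\subset\C^*$. Its Fourier components $g_i$ are homogeneous functions of weight $i\geq0$. Since $G$ is invariant, $\ord_Gg_i\geq m\beta$. Thus $\nu(g_i)>m\lambda$ for every $i$. The remainder $g-\sum_{i\leq p}g_i$ vanishes to order greater than $p$ along $E$. Taking $p\geq m\lambda$ proves \eqref{strict}.
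\end{step}

\begin{step}[Sharpness of the bound]\label{sharp}
For a positive multiple $m$ of $m_0$, let $\mathcal S_m$ be the set of forms $g\tau^{m/m_0}$, where $g\neq0$ is homogeneous of weight at most $(\lambda+1)m$ and $\ord_Gg\geq m\beta$. By \eqref{K}, these are sections of $mK_{X^\circ}$. We claim that
\begin{equation}\label{inf}
\inf\big\{\nu(g)/m\ \big|\ m>0,\ m_0\mid m,\ g\tau^{m/m_0}\in\mathcal S_m\big\}=\lambda.
\end{equation}

Take $\rho<3$ close to $3$, and take $D$ as in Lemma \ref{cubic} (2). A multiple of $D$ equals $D_g$ for some $g$ of weight $i$ divisible by $r$. Then $\nu(g)=i$ and $\ord_Gg\geq(\rho\mu-1/r)i$. For a large integer $p$, let $m$ be the largest multiple of $m_0$ with $m\beta\leq p(\rho\mu-1/r)i$. As $p\to\infty$,
$$
\frac{\nu(g^p)}m=\frac{pi}m\longrightarrow\frac{\beta}{\rho\mu-1/r}.
$$
The limit is less than $\lambda+1$, so $g^p\tau^{m/m_0}\in\mathcal S_m$ for large $p$. Letting $\rho\to3$ and using \eqref{strict}, we get \eqref{inf}.

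For large $p$, the products of $g^p\tau^{m/m_0}$ with the coordinates of $\varphi$ also belong to $\mathcal S_m$. Hence some $\mathcal S_m$ defines a generically finite map.
\end{step}

\begin{step}[The projective variety]
Fix an $\mathfrak m_z$-primary ideal $I$ whose blow-up resolves $Z$. Let $\mathcal W$ be the finite set consisting of the exceptional prime divisors of this blow-up and the prime divisors contained in $Z\setminus Z^\circ$. The coordinate ring of $U$ is generated by finitely many homogeneous functions of positive weight. So there is an integer $b>0$, independent of $m$, such that
\begin{equation}\label{poles}
\ord_W\sigma\geq-bm\qquad(\sigma\in\mathcal S_m,\ W\in\mathcal W).
\end{equation}

Choose a very ample line bundle $\mathcal H$ on $Z$ with two properties:
\begin{itemize}
\item its global sections surject onto $\mathcal H\otimes\cO_Z/\mathfrak m_z^{2b}$;
\item it has a section $\phi_1$ which is non-zero at $z$ and vanishes to order at least $2b$ along every prime divisor in $Z\setminus Z^\circ$.
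\end{itemize}
Let $Z'\to Z$ be the double cover obtained by taking a square root $y$ of a general section of $\mathcal H^{\otimes2}$. It is \'etale over $z$, and $Z'$ is smooth outside the two points $z'$ and $z''$ over $z$. Let $Z^\sharp\to Z'$ be the resolution of $z''$ given by the pull-back of $I$ at that point.

Near $z'$, take the base change of $X^\circ\to Z^\circ$, and glue it to $Z^\sharp\setminus\{z'\}$. This gives a proper birational morphism
$$
\psi\colon X\to Z^\sharp.
$$
Its exceptional locus is a copy of $\ell$, and $X$ is analytically isomorphic to $X^\circ$ near this curve. We keep the names $o$, $\ell$, $G$, and $\nu$.

The variety $X$ is smooth outside $o$. The closure of the inverse image of $G$ misses $o$, so it is Cartier. It is $\psi$-ample, since it has degree one on $\ell$. Hence $X$ is projective. By Step 1, $X$ is $\Q$-factorial and satisfies (1). Since $Z^\sharp$ is projective and $\psi$ contracts only $\ell$, the curve $\ell$ spans an extremal ray. This ray is $K_X$-negative by \eqref{K}, and $\psi$ is small because $n\geq3$.
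\end{step}

\begin{step}[Global forms]
Choose $\phi_2\in H^0(Z,\mathcal H)$ such that $y+\phi_2$ vanishes modulo $\mathfrak m_{z''}^{2b}$. The values of $y$ at $z'$ and $z''$ are non-zero and opposite. So the rational function
$$
\xi=\frac{\phi_1(y+\phi_2)}{y^2}
$$
is a unit at $z'$.

Let $\sigma\in\mathcal S_m$, and pull it back to $X$. We check that $\xi^{m/2}\sigma$ has no poles.
\begin{itemize}
\item Along the ramification divisor, $\sigma$ vanishes to order at least $m$, which cancels $y^{-m}$.
\item Along the divisors over $Z\setminus Z^\circ$, the factor $\phi_1^{m/2}$ cancels the poles allowed by \eqref{poles}.
\item Along the exceptional divisors over $z''$, the factor $(y+\phi_2)^{m/2}$ does the same.
\end{itemize}
Along every other divisor, both $\xi$ and $\sigma$ are regular. Therefore
\begin{equation}\label{global}
\xi^{m/2}\mathcal S_m\subset H^0(X,\cO_X(mK_X)).
\end{equation}
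By the last assertion of Step \ref{sharp}, $K_X$ is big.
\end{step}

\begin{step}[Conclusion]
Let $\mathcal R$ be either of the graded algebras
$$
\bigoplus_{m\geq0,\ m_0\mid m}H^0(X,\cO_X(mK_X)),\qquad
\bigoplus_{m\geq0,\ m_0\mid m}\big(\psi_*\cO_X(mK_X)\big)_{z'}.
$$
By \eqref{K}, a non-zero element $\sigma\in\mathcal R_m$ with $m>0$ has the form $g\tau^{m/m_0}$ near $\ell$, where $g$ is regular and $\ord_Gg\geq m\beta$. Put $\nu(\sigma)=\nu(g)$. Then $\nu(\sigma)>m\lambda$ by Step \ref{lower}.

Suppose that $\mathcal R$ is finitely generated over $\mathcal R_0$. We have $\nu\geq0$ on $\mathcal R_0$. Taking the minimum of $\nu(\sigma)/m$ over finitely many homogeneous generators, we find $\lambda'>\lambda$ such that $\nu\geq m\lambda'$ on every $\mathcal R_m$. Since $\nu(\xi)=0$, this contradicts \eqref{inf} and \eqref{global}.

Thus neither algebra is finitely generated. Veronese subalgebras of finitely generated algebras are finitely generated, so the first algebra gives (3). If the flip $X^+\to Z^\sharp$ existed, the second algebra would be a stalk of the relative section algebra of the relatively ample $\Q$-Cartier divisor $m_0K_{X^+}$. It would then be finitely generated (cf.~\cite[Lemma 6.2]{km}). This gives (2).
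\end{step}
The proof is complete.
\end{proof}

\begin{rem}
Theorem \ref{A} shows that Theorem 1.1 (A) and Corollary 1.3 of \cite{fujino} have no analogue in any dimension $n\geq3$. Corollary \ref{D} does the same for the non-vanishing theorem \cite[Theorem 5.1]{fujino}, and for the equality $\kappa=\kappa_\sigma$ which follows from \cite[Theorem 1.1]{fujino}. In the constructions, the exceptional divisor over the vertex carries the bad linear system. When $n=2$ that divisor is a curve, and $\Q$-factoriality of the cone forces it to be $\PP^1$ (cf.~\cite[Lemma 5.2]{fujino}).
\end{rem}

\begin{thebibliography}{99}
\bibitem{bchm} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~M\textsuperscript{c}Kernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. {\bf23} (2010), 405--468.
\bibitem{cutkosky} S.~D.~Cutkosky, Weil divisors and symbolic algebras, Duke Math. J. {\bf57} (1988), 175--183.
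\bibitem{demazure} M.~Demazure, Anneaux gradu\'es normaux, in {\em Introduction \`a la th\'eorie des singularit\'es II}, Hermann, 1988, 35--68.
\bibitem{dhkrs} M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e, T.~Szemberg, Very general monomial valuations of $\PP^2$ and a Nagata type conjecture, Comm. Anal. Geom. {\bf25} (2017), 125--161.
\bibitem{em} M.~Enokizono, N.~Moriyama, Abundance theorem for log surfaces, arXiv:2609.12478.
\bibitem{fujino2} O.~Fujino, Fundamental theorems for the log minimal model program, Publ. Res. Inst. Math. Sci. {\bf47} (2011), 727--789.
\bibitem{fujino} O.~Fujino, Minimal model theory for log surfaces, Publ. Res. Inst. Math. Sci. {\bf48} (2012), 339--371.
\bibitem{fujita} T.~Fujita, Fractionally logarithmic canonical rings of algebraic surfaces, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf30} (1984), 685--696.
\bibitem{gongyo} Y.~Gongyo, On weak Fano varieties with log canonical singularities, J. Reine Angew. Math. {\bf665} (2012), 237--252.
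\bibitem{hashizume} K.~Hashizume, Minimal model program for normal pairs along log canonical locus, preprint, 2023.
\bibitem{km} J.~Koll\'ar, S.~Mori, {\em Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem{moriyama} N.~Moriyama, A note on $\Q$-Gorenstein surfaces, arXiv:2602.00732.
\bibitem{nagata} M.~Nagata, On the 14-th problem of Hilbert, Amer. J. Math. {\bf81} (1959), 766--772.
\bibitem{nakayama} N.~Nakayama, {\em Zariski-decomposition and abundance}, MSJ Memoirs {\bf14}, 2004.
\bibitem{oai} OpenAI, Log abundance in characteristic zero, preprint, 2026, github.com/openai/math.
\bibitem{roberts} P.~Roberts, A prime ideal in a polynomial ring whose symbolic blow-up is not Noetherian, Proc. Amer. Math. Soc. {\bf94} (1985), 589--592.
\bibitem{sakai} F.~Sakai, Classification of normal surfaces, in {\em Algebraic geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. {\bf46}, Part 1, 1987, 451--465.
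\bibitem{watanabe} K.-i.~Watanabe, Some remarks concerning Demazure's construction of normal graded rings, Nagoya Math. J. {\bf83} (1981), 203--211.
\bibitem{wilson} P.~M.~H.~Wilson, On the canonical ring of algebraic varieties, Compositio Math. {\bf43} (1981), 365--385.
\bibitem{zariski} O.~Zariski, The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface, Ann. of Math. {\bf76} (1962), 560--615.
\end{thebibliography}

\end{document}
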